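# A short proof of background independence in perturbative Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Taslimi Tehrani and Zahn [TZ, Theorems 3.13, 3.15, 3.20] proved that four-dimensional pure Yang–Mills theory is background independent: in a suitable renormalization scheme, a flat connection links the algebras of observables over different classical backgrounds. The scalar case is due to Hollands and Collini [Co]. For effective actions with a perturbative background, the corresponding statement goes back to Kluberg-Stern and Zuber [KZ]; see also [Gr]. I know of no other proof of the theorem of [TZ], though I could not search the literature.

The proof below is simpler in three ways.

1. **One identity gives both BRST compatibility and flatness.** They are two coefficients in the square of one nilpotent vector field (Lemma 3). This replaces the separate theory of the classical connection and both anomaly expansions in [TZ].
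2. **The obstruction is computed exactly.** It has just two terms, and one explicit counterterm removes them. Elementary Lie algebra replaces the BRST cohomology theorems used for this step in [TZ], and their double induction of redefinitions disappears. The construction also verifies that the three required renormalization conditions hold simultaneously.
3. **One commutator rule gives all auxiliary facts about the anomaly** (Lemma 1). No propagator identities are needed.

Adding odd background variations to the BRST operator is the idea of [KZ]. It is set aside in [TZ, Remark 3.5], because the quantum connection is flat only on cohomology. It works once the second-order term is kept, as for flat superconnections. For the anomaly as a vector field, compare [Fr, BDFR]. The connection itself, formula (8), and the ideas behind Lemma 1(a),(c) come from [TZ]. No lemma of [TZ] is assumed.

## 2. Setting and theorem

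### Classical theory

Spacetime is four-dimensional and globally hyperbolic, with compact Cauchy surfaces. The gauge algebra $\mathfrak g$ is semisimple, with invariant product "$\cdot$". A *slab* is the open region between two Cauchy surfaces. Fix slabs $\mathcal R\Subset\mathcal U$ and $\lambda\in C_c^\infty(\mathcal U)$ with $\lambda=1$ on $\mathcal R$.

Background connections $\bar{\mathcal A}$ agree outside a fixed compact set. A background is *admissible* if $\bar J_\mu:=\bar\nabla^\nu\bar F_{\nu\mu}$ vanishes on $\mathcal U$. A variation $a$ is *tangent* if it is the velocity of a curve of admissible backgrounds.

Write $\bar\delta_a$ and $\delta_a$ for derivatives in $\bar{\mathcal A}$ and in the dynamical field $A$, and put $\mathcal D_a=\bar\delta_a-\delta_a$. The linearized Yang–Mills operator $Pa=\bar\delta_a\bar J$ is formally self-adjoint, and $\bar\nabla^\mu(Pa)_\mu=0$ where $\bar J=0$.

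| | $A$ | $B$ | $C$ | $\bar C$ | $A^\ddagger$ | $B^\ddagger$ | $C^\ddagger$ | $\bar C^\ddagger$ |
|---|---|---|---|---|---|---|---|---|
| dimension | 1 | 2 | 0 | 2 | 3 | 2 | 4 | 2 |
| ghost number | 0 | 0 | 1 | −1 | −1 | −1 | −2 | 0 |

The action is
$$S=S_{\rm YM}-\int s\Phi^i\cdot\Phi_i^\ddagger+s\Psi,\qquad \Psi=\int\bar C\cdot(\bar\nabla^\mu A_\mu+\tfrac12B),$$
$$sA=\bar\nabla C+\lambda[A,C],\quad sC=-\tfrac12\lambda[C,C],\quad s\bar C=B,\quad sB=0.$$
Here $S_{\rm YM}$ is the Yang–Mills action of $\bar{\mathcal A}+A$ without its constant and linear terms, with the cubic and quartic terms multiplied by $\lambda$ and $\lambda^2$. The antibracket extends $s$ to $s=(S,\cdot)$.

Split $S=S_0+S_I$ with $S_0$ quadratic, and let $s_0=(S_0,\cdot)$. The interaction $S_I$ depends only on the *minimal variables*
$$A,\quad C,\quad \hat A^\ddagger=A^\ddagger+\bar\nabla\bar C,\quad C^\ddagger .$$
So does $M_0=s_0S_I+\frac12(S_I,S_I)$. This functional vanishes on $\mathcal R$, and its only antifield term is a multiple of $\int\partial_\mu\lambda\,\hat A^{\ddagger\mu}\cdot[C,C]$.

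Put
$$j(a)=\bar\delta_aS_0,\qquad \psi_a=\bar\delta_a\Psi=\int\bar C\cdot[a^\mu,A_\mu],\qquad K_a=\bar\delta_aS-\delta_aS_I.$$
On $\mathcal R$, the transformations $s\Phi^i$ depend on the connections only through $\bar{\mathcal A}+A$. Hence $\mathcal D_a$ commutes there with $s$ on functionals without antifields. Taking account of the omitted linear term $\int A\cdot\bar J$, we get
$$\mathcal D_aS=s\mathcal D_a\Psi-\int A\cdot Pa,\qquad K_a=s\psi_a\qquad\text{on }\mathcal R.\tag{1}$$
The second identity follows from the first by adding $\delta_aS_0=\int A\cdot Pa+s\delta_a\Psi$.

### Inputs from the literature

I use the following four inputs in the generality in which [TZ] also import them. The sources write out (I2) and (I3) for a trivial background connection, and (I4) for other field content. As in [TZ], smooth dependence on the background is part of the framework.

Functionals may depend on the background and on formal even or odd parameters. The variable $F$ is an even local functional. Maps of $F$ are formal power series, a prime denotes their derivative, and $\iota=i/\hbar$.

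Call a series without constant term *local* if its multilinear terms are real, covariant, dimension preserving and supported on the diagonal. Their integrands are universal invariant polynomials in fields, test tensors, curvatures and covariant derivatives.

**(I1) Schemes [HW1, Ho].** Each background has a free algebra with product $\star$. Write $\approx$ for equality modulo the free field equations $s_0\Phi^\ddagger=0$. A *scheme* is a locally covariant choice of time-ordered products $T_n$, with generating functional $Z(F)=\sum_n\iota^nT_n(F^{\otimes n})/n!$. I use these properties:

- The $T_n$ do not enlarge supports. $T_1$ is injective and fixes functionals of degree at most one.
- *Field independence:* $\delta_vZ(F)=Z'(F)[\delta_vF]$ for every translation $\delta_v$ of fields and antifields.
- *Field equation:* if $L$ is a smeared antifield, then
$$Z'(F)[L]=\iota L\star Z(F),\qquad Z'(F)[(S_0+F,L)]=\iota\,s_0L\star Z(F).$$
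- *Causality:* $Z'(F)[G]=Z'(0)[G]\star Z(F)$ if $G$ is supported later than $F$. The order is reversed if $G$ is earlier.

The other schemes are exactly the maps $Z(F+N(F))$ with $N$ a *counterterm*. This means that $N$ is local and $O(\hbar)$, preserves ghost number, and commutes with translations. Moreover, its $n$-linear term vanishes if an argument is linear, and lowers $\deg_\Phi+2\deg_\hbar$ by $2(n-1)$.

**(I2) Ward identity [Ho].** On admissible backgrounds and for supports in $\mathcal U$, $s_0$ is a nilpotent derivation, and
$$s_0Z(F)=Z'(F)[\mathcal M(F)],\qquad \mathcal M=\mathcal M_{\rm cl}+\mathrm{An},\qquad \mathcal M_{\rm cl}(F)=s_0F+\tfrac12(F,F).$$
The anomaly $\mathrm{An}$ is local, is $O(\hbar)$, and raises ghost number by one. Some scheme satisfies
$$\mathrm{An}(S_I)=0.\tag{G}$$

**(I3) BRST charge [Ho, Te].** Assume (G). For $F$ supported in $\mathcal R$, put
$$Z_I(F)=Z(S_I)^{-1}\star Z(S_I+F),\qquad \mathrm{An}_I(F)=\mathrm{An}(S_I+F),$$
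$$\mathcal Q(F)=sF+\tfrac12(F,F)+\mathrm{An}_I(F),\qquad q_F=\mathcal Q'(F),\qquad q=q_0.$$
These $Z_I(F)$ generate the interacting algebra $\mathbf W_I$. The formula for $Z_I$ makes sense for any support and inherits causality. The BRST charge defines an odd derivation $\hat s=(i\hbar)^{-1}[Q^{\rm int},\cdot]_\star$ with
$$\hat sZ_I(F)\approx Z_I'(F)[\mathcal Q(F)].\tag{2}$$

**(I4) Perturbative agreement [HW2, Za].** The retarded variation $\delta^r_a$ is the derivative of the retarded Møller isomorphisms. It is a derivation, respects $\approx$, and equals $\bar\delta_a$ plus a differential operator in the fields. Perturbative agreement is the condition, for all backgrounds and variations,
$$\big(\delta_a^r+\iota T_1(j(a))\star\big)Z(F)=Z'(F)[\bar\delta_aF+j(a)].\tag{PA}$$
In four dimensions it can be imposed if $T_1(j)$ is conserved on shell at zero antifields. The construction inductively absorbs a c-number defect into $T_{n+1}(j(a),F_1,\dots,F_n)$. This change is extended by zero on a locally and covariantly chosen complement of the currents, and then by field independence.

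### The theorem

Write $\equiv$ for equality modulo field equations and $\hat s\mathbf W_I$. As in [TZ], the observables of a region are generated by the classes of $Z_I(F)$ with $\mathcal Q(F)=0$ and $F$ supported in that region.

Let $\eta$ equal $1$ in the past of $\mathcal R$ and $0$ in its future, with $d\eta$ compactly supported in $\mathcal R$. For tangent $a$, define
$$\mathfrak D_a=\delta_a^r-\delta_a+(\cdot,\delta_a\Psi)+\big[Z_I'(0)[K_{\eta a}],\,\cdot\,\big]_\star .$$

**Theorem.**

**(A)** There is a scheme satisfying (G), (PA) and
$$q\psi_a=s\psi_a\quad\text{for every variation $a$ supported in }\mathcal R.\tag{O}$$

**(B)** In any such scheme, the following hold for tangent vector fields $a,b$.

1. $\mathfrak D_a$ is a derivation on sections of the on-shell interacting algebra and commutes with $\hat s$. On cohomology it is independent of $\eta$.
2. $\mathfrak D_a$ preserves the observables of each region. If $\mathcal Q(F)=0$, then
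$$\mathfrak D_aZ_I(F)\equiv Z_I'(F)[V_a(F)],\qquad V_a(F)=\mathcal D_aF-(F,\mathcal D_a\Psi)-\mathrm{An}_I'(F)[\psi_a].\tag{3}$$
3. If $\mathcal Q(F)=0$, then $([\mathfrak D_a,\mathfrak D_b]-\mathfrak D_{[a,b]})Z_I(F)\equiv0$.

Thus $\mathfrak D$ is a flat connection on the observables, with classical limit $\mathcal D_a-(\cdot,\mathcal D_a\Psi)$.

In (3), $\psi_a$ is cut off away from $\operatorname{supp}F$; by (O) the cutoff is irrelevant. Theorem 3.13 of [TZ] prints the anomaly term with a plus sign. With odd insertions normalized by $q=s+\mathrm{An}_I'(0)$ the sign is minus, as in their operator $\mathcal D^\hbar$. The sign of $(\cdot,\delta_a\Psi)$ is that of their $\mathfrak D^0$.

## 3. The commutator rule

Say that a linear operator $X$ *implements* a vector field $F\mapsto V(F)$ if $XZ(F)=Z'(F)[V(F)]$. This determines $V$, since $Z'(F)$ has injective leading term $\iota T_1$. If $Y$ implements $W$, then
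$$XYZ=Z''[V,W]+Z'[V'W].$$
Hence **$[X,Y]$ implements $[V,W]:=V'W-W'V$.** Odd objects are handled by multiplying them by odd parameters. The commutator rule holds equally for $Z_I$.

**Lemma 1.** For $F$ supported in $\mathcal U$:

- (a) $\delta_v\mathrm{An}(F)=\mathrm{An}'(F)[\delta_vF]$ for every even translation.
- (b) $\mathrm{An}'(F)[L]=0$ if $L$ has degree at most one.
- (c) If (PA) holds and $a$ is tangent, then $\bar\delta_a(\mathrm{An}(F))=\mathrm{An}'(F)[\bar\delta_aF+j(a)]$. Here $a$ may be cut off away from $\operatorname{supp}F$.

*Proof.* (a) Every translation implements itself. The commutator $[\delta_v,s_0]=(\delta_vS_0,\cdot)$ is again a translation, and it equals $[\delta_v,\mathcal M_{\rm cl}]$. The rule gives $[\delta_v,\mathrm{An}]=0$.

(b) Constants factor out of $Z$. Let $L$ be a smeared antifield. By the field equation, $\iota L\star$ implements the constant field $L$, and $[s_0,\iota L\star]=\iota s_0L\star$ implements $W(F)=(S_0+F,L)$. Since $W=[\mathcal M_{\rm cl},L]$, we get $\mathrm{An}'(F)[L]=0$.

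Next, $s_0$ commutes with $s_0L\star$, and $[\mathcal M_{\rm cl},W]=0$ by the Jacobi identity. So $[\mathrm{An},W]=0$. As $(\cdot,L)$ is a translation, (a) reduces this to $\mathrm{An}'(F)[s_0L]=0$.

The free field equation is solvable for any source. Therefore every linear functional agrees near $\operatorname{supp}F$ with some $L_1+s_0L_2$, where the $L_i$ are smeared antifields. By locality the remainder contributes only through $\mathrm{An}'(0)$. This vanishes on linear functionals because $T_1$ fixes them.

(c) For any variation $b$ supported in $\mathcal U$, (a) and (b) show that $\mathrm{An}'(0)[j(b)]$ is a constant. It has ghost number one, so it is zero.

By locality we may now cut off the curve of backgrounds so that $a$ is supported in $\mathcal U$, keeping the curve unchanged on a slab $\mathcal U'\supset\operatorname{supp}F$. Outside $\mathcal U'$ we will need (I2) only at the initial background. Since $(S_0,S_0)=0$ on $\mathcal U'$ along the curve,
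$$s_0j(a)=H_++H_-,$$
with $H_+$ later and $H_-$ earlier than $\mathcal U'$.

The operator $X$ on the left of (PA) implements $V(F)=\bar\delta_aF+j(a)$, and $[\mathcal M_{\rm cl},V]=H_++H_-$. By causality,
$$Y=[s_0,X]-\iota T_1(H_+)\star(\cdot)-\iota(\cdot)\star T_1(H_-)$$
implements $[\mathrm{An},V]$ for $F$ supported in $\mathcal U'$. The derivative along the curve cancels in the commutator, so $Y$ is a differential operator of finite order in the fields.

For linear $F$, (b) gives $[\mathrm{An},V](F)=\mathrm{An}'(0)[j(a)]=0$, so $YZ(F)=0$. The Taylor coefficients of these $Z(F)$ span all polynomials in fields smeared in $\mathcal U'$. Hence the coefficients of $Y$ vanish there, and $[\mathrm{An},V]=0$. ∎

**Corollary 2.** Assume (G) and (PA). For $F$ supported in $\mathcal R$ and tangent $a$,
$$q_F\mathcal Q(F)=0,\qquad\text{in particular }q^2=0,\tag{4}$$
$$\mathrm{An}_I'(0)[\mathcal D_aS]=0,\qquad \mathcal D_a\mathcal Q(F)=q_F\mathcal D_aF+(q_F-q)\mathcal D_aS.\tag{5}$$
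For arbitrary variations $a,b$ supported in $\mathcal R$, $\mathrm{An}_I'(0)[\psi_a]$ depends only on the minimal variables, and $\mathrm{An}_I''(0)[\psi_a,\psi_b]=0$.

*Proof.* The rule turns $s_0^2=0$ into $\mathcal M'\mathcal M=0$. Now $\mathcal M(S_I+F)=M_0+\mathcal Q(F)$, and $M_0$ is supported away from $F$. This gives (4).

Lemma 1 gives $\mathcal D_a\mathrm{An}_I(F)=\mathrm{An}_I'(F)[\mathcal D_a(S+F)]$. Setting $F=0$ gives the first part of (5). The Leibniz rule for the antibracket then gives the second.

A translation fixing the minimal variables annihilates $S_I$ and sends $\psi_a$ to a linear functional. By Lemma 1(a),(b) it annihilates both anomalies. The second anomaly has ghost number $-1$. Its fields carry dimension at most two, since $a$ and $b$ each have dimension one. Minimal variables of negative ghost number have dimension at least three, so it vanishes. ∎

## 4. Proof of (B)

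Curvature is tensorial, so it suffices to treat a two-parameter family of admissible backgrounds, with coordinate vector fields $a_1,a_2$. Fix a slab $\mathcal R_0\Subset\mathcal R$ containing $\operatorname{supp}F$. Choose a partition $1=\eta+\chi+\zeta$, where $\chi\in C_c^\infty(\mathcal R)$, $\eta$ is supported before $\mathcal R_0$, and $\zeta$ after it.

Let $\Psi_\chi$ be $\Psi$ with $\chi$ inserted in the integrand. With odd parameters $\theta^1,\theta^2$, set
$$\mathcal D=\theta^k\mathcal D_{a_k},\qquad \varphi=\mathcal D\Psi_\chi,\qquad \widetilde{\mathcal Q}(F)=\mathcal DF+\mathcal Q(\varphi+F)-s\varphi .$$
We have $\mathcal D^2=0$, because the $\mathcal D_{a_k}$ are partial derivatives at fixed $\bar{\mathcal A}+A$.

**Lemma 3.** $\widetilde{\mathcal Q}(0)=0$, and $\widetilde{\mathcal Q}'(F)\widetilde{\mathcal Q}(F)=0$ for $F$ supported in $\mathcal R_0$.

*Proof.* The functional $\varphi$ has no antifields and equals $\theta^k\psi_{\chi a_k}$ plus a linear term. So (O), Lemma 1(b) and Corollary 2 give $\mathcal Q(\varphi)=s\varphi$. This is the first claim.

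Put $G=\varphi+F$. Using (4), (5) and $\mathcal D\varphi=\mathcal Ds\varphi=0$,
$$(\mathcal D+q_G)\big(\mathcal DF+\mathcal Q(G)-s\varphi\big)=-(q_G-q)(\mathcal DS+s\varphi)-qs\varphi .$$
By (1), $\mathcal DS+s\varphi$ vanishes on $\mathcal R_0$. By locality the right side is therefore independent of $F$. At $F=0$ the left side is zero. ∎

Expanding in the parameters gives $\widetilde{\mathcal Q}=\mathcal Q+\theta^kV_{a_k}+\theta^1\theta^2h$, with $V_a$ as in (3). Each coefficient vanishes at $F=0$, so by locality it does not enlarge supports. Lemma 3 says
$$[\mathcal Q,V_{a_k}]=0,\qquad [V_{a_1},V_{a_2}](F)=-q_Fh(F)-h'(F)\mathcal Q(F).\tag{6}$$

It remains to transfer (6) to the algebra. Differentiating (2) gives, for $G$ supported in $\mathcal R$,
$$\mathcal Q(F)=0\quad\Longrightarrow\quad Z_I'(F)[q_FG]\approx\hat sZ_I'(F)[G]\equiv0.\tag{7}$$

**Statement 1.** Each term of $\mathfrak D_a$ is a derivation. The operator $\delta_a-(\cdot,\delta_a\Psi)$ is translation by $A=a$, $\bar C^\ddagger=\bar\nabla^\mu a_\mu$. This configuration solves the free field equations on $\mathcal U$, so it agrees there with a global solution. Since $\mathbf W_I$ is supported in $\mathcal U$, $\mathfrak D_a$ respects $\approx$ on $\mathbf W_I$.

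By (1) and (O), changing $\eta$ by $\xi\in C_c^\infty(\mathcal R)$ adds the commutator with $Z_I'(0)[q\psi_{\xi a}]$. This element of $\mathbf W_I$ is exact by (7). The added term therefore commutes with $\hat s$ and vanishes on cohomology. So we may use the $\eta$ chosen above.

By (PA) and field independence, the first three terms of $\mathfrak D_a$ send $Z_I(F)$ to
$$Z_I'(F)[\mathcal D_aF+(F,\delta_a\Psi)+K_a]-Z_I'(0)[K_a]\star Z_I(F).$$
Split $K_a=K_{\eta a}+K_{\chi a}+K_{\zeta a}$. By causality the $\zeta$ terms cancel each other, and the $\eta$ terms cancel the commutator in $\mathfrak D_a$. Writing $\psi=\psi_{\chi a}$, we are left with
$$\big(\mathfrak D_a+Z_I'(0)[q\psi]\star\big)Z_I(F)=Z_I'(F)[V_a(F)+q_F\psi].\tag{8}$$
In particular, $\mathfrak D_a$ preserves $\mathbf W_I$.

The vector field on the right is $V_a+[\mathcal Q,\psi]$. It commutes with $\mathcal Q$ by (6) and (4). By the commutator rule and (2), the operator on the left commutes with $\hat s$ on the generators, on shell. Multiplication by the exact element $Z_I'(0)[q\psi]$ does so too. Hence the derivation $[\hat s,\mathfrak D_a]$ vanishes on shell.

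**Statement 2.** Let $\mathcal Q(F)=0$. Then $Z_I(F)$ is closed, and both $\psi$ terms in (8) are exact by (7). This proves (3).

By (6), $q_FV_a(F)=0$. Thus $F+\varepsilon V_a(F)$, with $\varepsilon^2=0$, is again a zero of $\mathcal Q$ and is supported in $\operatorname{supp}F$. This proves preservation of the local observables.

**Statement 3.** The last observation lets us apply (3) twice. By (6) and (7),
$$[\mathfrak D_{a_1},\mathfrak D_{a_2}]Z_I(F)\equiv Z_I'(F)\big[[V_{a_1},V_{a_2}](F)\big]=-Z_I'(F)[q_Fh(F)]\equiv0.\qquad∎$$

## 5. Proof of (A)

We use two elementary observations.

First, every covariant $\mathfrak g$-valued vector of dimension three built from the background alone is $c\bar J$, with $c$ an invariant endomorphism of $\mathfrak g$. A counterterm sends the quadratic functional $j(a)$ to a constant at first order. Hence **$T_1(j(a))$ depends on the scheme only through a term $\int a\cdot c\bar J$.**

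Second, coefficients of a functional can be read off covariantly. Regard its Euler–Lagrange derivatives as polynomials in the symmetrized covariant derivatives of the fields, and write $\partial$ for partial derivatives in these variables. Let $\mathrm{pr}:\operatorname{End}\mathfrak g\to\mathfrak g$ be an equivariant left inverse of $\mathrm{ad}$. For example, $j(a)$ contains $\int B\cdot[a^\mu,A_\mu]$, so
$$\mathrm{pr}\,\partial_B\frac{\delta j(a)}{\delta A}=\pm a.\tag{9}$$

### Step 1. (PA) can be imposed without changing $Z$ on functionals independent of $B$

We check the hypothesis of (I4). With Hadamard point splitting, the on-shell divergence of $T_1(j)$ is a c-number of dimension four, built from the metric and the adjoint connection. Paired with $\epsilon\in\mathfrak g$, it is a combination of $\operatorname{tr}(\mathrm{ad}\,\epsilon)$ and
$$\operatorname{tr}(\mathrm{ad}\,\epsilon\;\mathrm{ad}\bar F_{\mu\nu}\;\mathrm{ad}\bar F^{\mu\nu}),$$
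since the scalars of this dimension linear in $\bar F$ vanish. Both traces are zero by antisymmetry of $\mathrm{ad}$. As $\bar\nabla^\mu\bar J_\mu=0$, the current is conserved in every scheme.

In (I4), choose as complement the kernel of the map in (9). It contains all functionals independent of $B$, and this class is closed under field derivatives. This proves the claim.

Condition (G) is equivalent to $s_0Z(S_I)=Z'(S_I)[M_0]$, which involves only such functionals. So we may start from a scheme satisfying both (G) and (PA).

### Step 2. The obstruction has two terms

**Lemma 4.** There are series $z=\sum_{m\ge1}\hbar^mz_m$ and $c=\sum_{m\ge1}\hbar^mc_m$ of invariant endomorphisms of $\mathfrak g$ such that, for all $a$ supported in $\mathcal R$,
$$q\psi_a=s\psi_a+\int a\cdot\big(z\,s\hat A^\ddagger+c\,PA\big).\tag{10}$$

*Proof.* Write $q\psi_a-s\psi_a=\int a_\mu\cdot\Theta^\mu$. By Corollary 2, $\Theta$ depends only on the minimal variables. It has dimension three and ghost number zero. Thus
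$$\Theta=t(\hat A^\ddagger,C)+\Theta_3+\Theta_2+\Theta_1,$$
where $t$ is bilinear without derivatives and $\Theta_k$ has degree $k$ in $A$ and contains no other field. There is no constant term, because $\bar J=0$.

A gauge variation $a=\bar\nabla\epsilon$ is tangent. For it, (1), (5) and Lemma 1(b) give $qs\psi_a=0$. Since $q^2=0$,
$$q\int\epsilon\cdot W=0,\qquad W:=\bar\nabla_\mu\Theta^\mu .$$
The two terms in (10) satisfy this equation exactly, because $s\hat A^\ddagger=q\hat A^\ddagger$ and $PA$ is divergence free. We may subtract them at successive orders in $\hbar$. It therefore suffices to show that they exhaust the solutions of $sW=0$.

*The antifield term.* For $x\in\mathfrak g$, write $x\cdot t(\hat A^\ddagger,C)=\hat A^\ddagger\cdot t_xC$. We have
$$s\hat A^\ddagger=\delta S_{\rm YM}/\delta A-[C,\hat A^\ddagger].$$
The coefficient of $\bar\nabla_\mu\hat A^{\ddagger\mu}$ in $sW=0$ gives $t_x[C,C]=2[C,t_xC]$. So $t_x$ is a derivation of $\mathfrak g$, hence equals $\mathrm{ad}$ of a unique element, which depends equivariantly on $x$. Subtracting a suitable $z\,s\hat A^\ddagger$ makes $t=0$.

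*The cubic term.* The coefficients of $\Theta$ are universal, so we may test on the trivial connection over flat $\mathbb R\times T^3$. For constant $C$, covariance gives $sW=[W,C]$. As $\mathfrak g$ has no centre, $W=0$ on this background. Since $\Theta_3$ has no derivatives, $\partial_\mu\Theta_3^\mu=0$ forces $\Theta_3=0$.

*The quadratic term.* Write $\Theta_2^\mu=b^{\mu\nu}(A,\bar\nabla_\nu A)$. On the trivial background,
$$b^{\mu\nu}(A,\partial_\mu\partial_\nu A)+b^{\mu\nu}(\partial_\mu A,\partial_\nu A)=0.$$
The first term forces $b$ to be antisymmetric in $\mu,\nu$. The second then forces it to be symmetric in its arguments. Hence $\Theta_2^\mu=\bar\nabla_\nu Y^{\mu\nu}$ with $Y=\frac12b(A,A)$.

On a general background its divergence is $\frac12[\bar F_{\mu\nu},Y^{\mu\nu}]$. The part of $sW=0$ quadratic in $A$ now reads
$$[\bar F_{\mu\nu},[Y^{\mu\nu},C]]=0.$$
The curvatures of abelian solutions span all values of $\bar F$ at a point. As $\mathfrak g$ has no centre, $Y=0$.

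*The linear term.* Now $W$ is linear in $A$, and $sW=0$ gives $W([A,C])=0$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, we have $W=0$. By covariance and dimension,
$$\Theta_1=c\,PA+c'\,\bar\nabla(\bar\nabla^\mu A_\mu)+UA,$$
where $U$ is an operator of order zero. The third-order part of $W=0$ gives $c'=0$. Its first-order part then gives $U=0$. ∎

### Step 3. One counterterm removes both terms

Define linear maps from local functionals to fields:
$$\omega(F)=\pm\mathrm{pr}\,\partial_{\bar C}\frac{\delta F}{\delta A},\qquad \beta(F)=\pm\mathrm{pr}\,\partial_C\frac{\delta F}{\delta A},$$
$$\alpha(F)=\pm\mathrm{pr}\,\partial_{\bar\nabla\bar C}\frac{\delta F}{\delta C},\qquad \ell(F)=\frac{\operatorname{tr}\partial_A\alpha(F)}{4\dim\mathfrak g}.$$
The only term of $S_I$ that they detect is $-\int\lambda[A_\mu,C]\cdot\hat A^{\ddagger\mu}$. Choose the signs so that for $F=S_I+\theta\psi_a$, with $\theta$ odd,
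$$\omega=\theta a,\qquad\beta=\lambda\hat A^\ddagger,\qquad\alpha=\lambda A,\qquad\ell=\lambda.$$
Set
$$N(F)=\sum_{m\ge1}\hbar^m\int\ell(F)^{2m-2}\big(\bar J\cdot c_m\alpha(F)-\omega(F)\cdot z_m\beta(F)\big).$$

This is a counterterm. The four maps are covariant, commute with translations and annihilate linear functionals. Dimension and ghost number are preserved, and $z,c$ are real because the anomaly is. The two terms have $n=2m-1$ and $n=2m$ arguments. They lower $\deg_\Phi+2\deg_\hbar$ by $4m-4$ and $4m-2$, as required.

Pass to $Z(F+N(F))$ and restore (PA) by Step 1. Write the resulting scheme as $Z_*=Z\circ\Lambda$, and mark its quantities with a star. Then $\Lambda(F)=F+N(F)$ whenever $F$ is independent of $B$.

On admissible backgrounds $\Lambda(S_I)=S_I$, because $\lambda\bar J=0$. The map $E=\Lambda'(S_I)=\mathrm{id}+O(\hbar)$ is injective, and for $a$ supported in $\mathcal R$,
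$$EM_0=M_0,\qquad E\psi_a=\psi_a-\int a\cdot z\hat A^\ddagger,\qquad EK_a=K_a+\int a\cdot c\,PA.\tag{11}$$
The first two identities are read off from $N$, using $\omega(S_I)=\omega(M_0)=0$.

For the third, note that $Z_*(S_I)=Z(S_I+N(S_I))$ on all backgrounds. Apply $\delta_a^r-\delta_a+\iota T_1(j(a))\star$ at an admissible one. This operator is the same in both schemes, since $\bar J=0$ on $\operatorname{supp}a$. Using (PA) on both sides gives
$$EK_a=K_a+\mathcal D_a\big(N(S_I)\big)=K_a+\int Pa\cdot cA,$$
and $P$ is self-adjoint and commutes with $c$.

Finally, the Ward identities of the two schemes give
$$\mathcal M(\Lambda(F))=\Lambda'(F)\mathcal M_*(F).$$
At $F=S_I$ this reads $M_0=E\mathcal M_*(S_I)$. By (11), $\mathcal M_*(S_I)=M_0$, which is (G).

Differentiating at $S_I$ in a direction supported in $\mathcal R$, where $M_0$ vanishes, gives $qE=Eq_*$. By (11), (10) and (1),
$$Eq_*\psi_a=q\Big(\psi_a-\int a\cdot z\hat A^\ddagger\Big)=s\psi_a+\int a\cdot c\,PA=E\,s\psi_a .$$
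Hence $q_*\psi_a=s\psi_a$. The scheme $Z_*$ satisfies (G), (PA) and (O). ∎
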